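\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{\textbf{Remark}}[section]
\newcommand{\BE}{\operatorname{BE}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title[The principal $p$-eigenvalue without symmetry]{Sharp Estimates and a Counterexample for the Principal $p$-Eigenvalue of Non-Symmetric Diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $L=\Delta_g+X\cdot\nabla$ be a diffusion operator on a compact manifold of diameter $D$ with convex or empty boundary, where $X$ need not be a gradient. Let $\lambda_p$ be the optimal constant in the $L^p$-Poincar\'e inequality for its stationary measure. Under the condition $\BE(K,N)$, for any $K\in\mathbb R$ and $N\in(1,\infty]$, we prove a sharp inequality between the measures of two sets and their distance. It yields the sharp lower bound for the Cheeger constant $\lambda_1$, which is $2/D$ if $K=0$. For large $p$, on the other hand, we show that the estimate $\lambda_p\geq(p-1)\pi_p^p/D^p$, valid for symmetric operators of non-negative curvature, is false. It fails by a factor exponential in $p$ for explicit operators of positive curvature on the unit disc. The estimate $\lambda_p\geq(2D)^{-p}$ remains true for all $p$ and in all dimensions.
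\end{abstract}
\maketitle

\section{Introduction}

The Poincar\'e inequalities of a stationary measure control the concentration, the bottlenecks and the speed of mixing of a diffusion. If the drift is a gradient, this measure is explicit and inherits the curvature of the generator. Many diffusions, however, carry a permanent current and are not reversible (see \cite{EL} for a recent account of their relaxation). Their stationary measure is only known as the solution of an elliptic equation, and one would like to know which sharp estimates can still be read off from the coefficients.

For symmetric operators, the answer is well understood. In 1960, Payne and Weinberger \cite{PW} bounded the first Neumann eigenvalue of a convex domain from below by $\pi^2/D^2$. After work of Li and Yau \cite{LY}, Zhong and Yang \cite{ZY} reached the same bound under non-negative Ricci curvature. Kr\"oger \cite{Kr}, Chen and Wang \cite{CW}, and Bakry and Qian \cite{BQ} then developed a comparison with one-dimensional models which covers the curvature-dimension condition $\BE(K,N)$. In the non-linear case, Valtorta \cite{V} proved
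\begin{equation}\label{valtorta}
\lambda_p\geq (p-1)\frac{\pi_p^p}{D^p},\qquad \pi_p=\frac{2\pi}{p\sin(\pi/p)},
\end{equation}
for the $p$-Laplacian under non-negative Ricci curvature, and Koerber \cite{Ko} extended this to symmetric diffusion operators satisfying $\BE(0,N)$ with $N<\infty$. As $p\to1$, the right-hand side tends to $2/D$. This endpoint is a bound for the Cheeger constant, due to Gallot \cite{Ga} for closed manifolds and to Acosta and Dur\'an \cite{AD} for convex domains. Milman \cite{Mi} found the optimal isoperimetric inequality on weighted manifolds for all $K$, $N$ and $D$, and all of these estimates can now be derived by localization (see \cite{Kl,CM}).

Much less is available without symmetry. Following Andrews and Ni \cite{AN}, Koerber estimated the real parts of the eigenvalues of a non-symmetric operator in the linear case. He pointed out that neither of his methods appears to reach the case which is both non-symmetric and non-linear (see \cite[Section 1]{Ko}). Some semigroup arguments do not need symmetry, notably the Gaussian isoperimetric inequality of Bakry and Ledoux \cite{BL} for $K>0$ and the Harnack inequality of Wang \cite{W1}. For finite Markov chains of non-negative curvature, reversible or not, M\"unch and Salez \cite{MS} bounded the conductance in terms of the diameter. These results do not give sharp constants in terms of $D$. The obstacle is that the stationary density is not controlled along geodesics: as we will see, its own curvature has no lower bound in terms of $K$ and $D$.

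In this paper, we study the non-symmetric, non-linear problem in its variational form. Let $L=\Delta_g+X\cdot\nabla$ with Neumann boundary conditions, let $m$ be its stationary probability measure, and put
\begin{equation}\label{rayleigh}
\lambda_p:=\inf_{u}\frac{\int_M|\nabla u|^p\,dm}{\min_{c\in\mathbb R}\int_M|u-c|^p\,dm},\qquad 1\leq p<\infty,
\end{equation}
where $u$ ranges over the non-constant Lipschitz functions. For symmetric $L$ and $p>1$, this is the eigenvalue in \eqref{valtorta}. Our comparison model is the interval $[-D/2,D/2]$ with the density
$$
J(s):=\begin{cases}\cos^{N-1}\big(s\sqrt{K/(N-1)}\big)&\text{if }N<\infty,\\ e^{-Ks^2/2}&\text{if }N=\infty,\end{cases}
$$
where the cosine is hyperbolic for $K<0$. We write
\begin{equation}\label{model}
h:=\bigg(\int_0^{D/2}J\,ds\bigg)^{-1},\qquad V(r):=\frac h2\int_{r/2}^{D/2}J\,ds,
\end{equation}
and denote the outer Minkowski content by $m^+$. Our first result is the following.

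\begin{theorem}\label{main1}
Let $(M,g)$ be compact and connected, with diameter $D$ and empty or convex boundary. Let $X$ be any smooth vector field such that $L=\Delta_g+X\cdot\nabla$ satisfies $\BE(K,N)$, where $K\in\mathbb R$ and $N\in(1,\infty]$. Then any two non-empty closed sets $A,B\subset M$ at distance $r>0$ satisfy
\begin{equation}\label{twoset}
\frac{m(A)}{1-m(A)}\cdot\frac{m(B)}{1-m(B)}\leq\bigg(\frac{V(r)}{1-V(r)}\bigg)^2.
\end{equation}
Moreover, for every Borel set $A$,
\begin{equation}\label{iso}
m^+(A)\geq 2h\,m(A)\big(1-m(A)\big),\qquad\text{and}\qquad\lambda_1\geq h.
\end{equation}
All three estimates are sharp. In particular, $\lambda_1\geq 2/D$ if $K=0$.
\end{theorem}

For $K=0$, the right-hand side of \eqref{twoset} is $(D-r)^2/(D+r)^2$. For the uniform measure on a convex body, the inequality then follows from the cross-ratio inequality of Lov\'asz \cite{Lo}, which is proved by localization.

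Our proof uses neither localization nor isoperimetric minimizers. We replace $A$ by a random superlevel set of $P_t1_A$, where $P_t$ is the semigroup of $L$. This is the evolving set construction of Morris and Peres \cite{MP}, whose continuous counterpart was studied by Coulibaly-Pasquier and Miclo \cite{CPM}. It preserves the expected measure, and this is the only use we make of stationarity. We then let $A$ and $B$ grow and shrink simultaneously, in the manner of a mirror coupling \cite{Ke}. Their distance is controlled by a two-point maximum principle of the kind used in \cite{AC,AN}. The new ingredient is a maximum principle on the space of pairs of sets, for which the logarithm of the quotient of the two sides of \eqref{twoset} is an exact barrier.

Theorem \ref{main1} suggests that \eqref{valtorta} might hold without symmetry for every $p$. Our second result shows that this is true up to a universal factor in the diameter, and that such a factor is necessary.

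\begin{theorem}\label{main2}
\begin{itemize}
\item[(i)] If $(M,L)$ is as in Theorem \ref{main1} with $K=0$, then $\lambda_p\geq(2D)^{-p}$ for all $p\in[1,\infty)$, and $\lambda_2\geq4/D^2$.
\item[(ii)] There is a constant $C\geq2$ with the following property. For every $a\geq1$, there is a smooth vector field $X$ on the closed Euclidean unit disc such that $L=\Delta+X\cdot\nabla$ satisfies $\BE(K,N)$ for some $K>0$ and $N<\infty$, and
$$
\lambda_p\leq Ce^{-a/4}\,(p-1)\frac{\pi_p^p}{D^p}\qquad\text{for all }p\geq Ca.
$$
\end{itemize}
\end{theorem}

Thus a single operator violates \eqref{valtorta} for all large $p$, and the choice $a=p/C$ gives a violation by a factor exponential in $p$. The symmetry assumption in \cite[Theorem 1.1]{Ko} is therefore essential, while it is superfluous at $p=1$. We do not determine the exact range of exponents for which \eqref{valtorta} survives. In particular, we do not know whether $4/D^2$ can be replaced by $\pi^2/D^2$ in (i).

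Section \ref{prelim} collects the facts we need about $L$, $m$ and $\lambda_p$. Theorem \ref{main1} is proved in Section \ref{one}, and Theorem \ref{main2} in Section \ref{large}.

\section{Preliminaries}\label{prelim}

\subsection{The geometry of non-symmetric diffusion operators}
Throughout, $(M,g)$ is a smooth, compact and connected Riemannian manifold of dimension $n$, with distance $d$ and outer unit normal $\nu$. The boundary may be empty. Otherwise it is convex, which means that $\langle\nabla_w\nu,w\rangle\geq0$ for all $w$ tangent to $\partial M$.

\begin{definition}
The operator $L=\Delta_g+X\cdot\nabla$ satisfies $\BE(K,N)$ if, for all smooth $u$,
$$
\tfrac12L|\nabla u|^2-\langle\nabla u,\nabla Lu\rangle\geq K|\nabla u|^2+\tfrac1N(Lu)^2.
$$
\end{definition}

By the Bochner formula, this holds if and only if $N\geq n$ and
\begin{equation}\label{tensor}
\Ric(w,w)-\langle\nabla_wX,w\rangle-\frac{\langle X,w\rangle^2}{N-n}\geq K|w|^2
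\end{equation}
for all tangent vectors $w$ (see \cite{B}). The third term is omitted if $N=\infty$. If $N=n$, it is omitted as well and $X$ has to vanish.

The convexity of the boundary enters in two ways.

\begin{lemma}\label{boundary}
\begin{itemize}
\item[(a)] Any two interior points are joined by a minimizing geodesic contained in the interior.
\item[(b)] For small $s>0$, there is a $(1+O(s^2))$-Lipschitz map $\Pi_s:M\to M$ which moves each boundary point by $s$ along the inner normal and fixes the points at distance at least $s$ from $\partial M$.
\end{itemize}
\end{lemma}
\begin{proof}
Part (a) is proved in \cite{BGS}. For (b), write $g=d\tau^2+g_\tau$ in Fermi coordinates $(z,\tau)$ and put $\Pi_s(z,\tau):=(z,\max\{\tau,s\})$. Convexity gives $\partial_\tau g_\tau\leq0$ at $\tau=0$. Hence $\partial_\tau g_\tau\leq C\tau g_\tau$ near the boundary, and $g_s\leq e^{Cs^2}g_\tau$ for $\tau\leq s$.
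\end{proof}

Given a unit speed minimizing geodesic $\gamma:[0,l]\to M\setminus\partial M$ and a smooth function $\varphi$ on $[0,l]$, we put
$$
\mathcal I(\varphi):=\int_0^l\big((n-1)\varphi'^2-\varphi^2\Ric(\gamma',\gamma')\big)ds+\Big[\varphi^2\langle X,\gamma'\rangle\Big]_0^l.
$$

\begin{lemma}\label{index}
Let $L$ satisfy $\BE(K,N)$. Then $\mathcal I(1)\leq-Kl$. If $N<\infty$, then
$$
\mathcal I(\varphi)\leq\int_0^l\big((N-1)\varphi'^2-K\varphi^2\big)ds,
$$
and if in addition $K>0$, then $D\leq\pi\sqrt{(N-1)/K}$.
\end{lemma}
\begin{proof}
The boundary term is the integral of $2\varphi\varphi'\langle X,\gamma'\rangle+\varphi^2\langle\nabla_{\gamma'}X,\gamma'\rangle$. Both bounds for $\mathcal I$ follow from \eqref{tensor} and, for $n<N<\infty$, from
$$
2\varphi\varphi'\langle X,\gamma'\rangle\leq(N-n)\varphi'^2+\frac{\varphi^2\langle X,\gamma'\rangle^2}{N-n}.
$$
For $\varphi(s)=\sin(\pi s/l)$, the second variation formula gives $\mathcal I(\varphi)\geq0$. By Lemma \ref{boundary}(a), this implies the diameter bound.
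\end{proof}

We write $T:=-J'/J$. Depending on $K$ and $N$, this function is linear, a positive multiple of a tangent, or a negative multiple of a hyperbolic tangent. In each case, $T(0)=0$ and $T$ is convex on the half-open interval between $0$ and the first zero of $J$, which may be infinite.

\subsection{The stationary measure and its $p$-eigenvalues}
Let $P_t$ be the semigroup of $L$ with Neumann boundary conditions. By standard elliptic theory, there is a unique probability measure $m$ with
\begin{equation}\label{stationary}
\int_MP_tu\,dm=\int_Mu\,dm
\end{equation}
for all $t\geq0$ and all bounded measurable $u$. It has a smooth positive density $\rho$, characterized up to a constant factor by
\begin{equation}\label{flux}
\operatorname{div}(\rho X-\nabla\rho)=0\ \text{ on }M,\qquad\langle\rho X-\nabla\rho,\nu\rangle=0\ \text{ on }\partial M.
\end{equation}
The operator $L$ is symmetric in $L^2(m)$ if and only if $X=\nabla\log\rho$.

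\begin{remark}
For $p>1$, the number $\lambda_p$ is the principal Neumann eigenvalue of the $p$-operator, in the sense of \cite{Ko}, of the symmetric part $L^s:=\Delta_g+\nabla\log\rho\cdot\nabla$ of $L$. Our curvature assumption concerns $L$ and not $L^s$. The number $\lambda_1$ is the Cheeger constant of $m$. The number $\lambda_2$ is the largest $\lambda$ such that $P_t$ has norm at most $e^{-\lambda t}$ on the functions of mean zero in $L^2(m)$ for all $t\geq 0$. It is at most the real part of any non-zero eigenvalue of $-L$, so lower bounds for these real parts do not bound $\lambda_2$ from below.
\end{remark}

Finally, we recall that $m^+(A):=\liminf_{r\to0}(m(A^r)-m(A))/r$, where $A^r$ is the open $r$-neighbourhood of $A$. We denote the standard Gaussian distribution function by $\Phi$, and put
$$
\ell(v):=\log\frac{v}{1-v},\qquad S:=\ell^{-1}.
$$
Note that $S'=S(1-S)$ and $S''=(1-2S)S'$.

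\section{Eigenvalue Estimate for $p=1$}\label{one}
In this section, $L$ satisfies $\BE(K,N)$. If $K>0$ and $N<\infty$, we assume in the first two subsections that $D<\pi\sqrt{(N-1)/K}$. Then $T$ is smooth and convex on $[0,D/2]$. We call a pair $(A,B)$ \emph{admissible} if $A$ and $B$ are disjoint closed sets of positive measure.

\subsection{Distance comparison}
We first estimate the distance between the superlevel sets of $P_t1_A$ and $P_t1_B$. The estimate is a relative of the isoperimetric Harnack inequality in \cite{BGL}. For our purpose, it has to register the dimension to first order in $t$.

\begin{theorem}[Distance comparison]\label{distance}
Let $(A,B)$ be admissible and $r:=d(A,B)$. There are positive functions
$$
r_t=r+2T(r/2)\,t+O(t^2),\qquad\sigma_t^2=2t+O(t^2),
$$
such that, for all small $t>0$ and all $x,y\in M$,
$$
d(x,y)\geq r_t+\sigma_t\Big(\Phi^{-1}\big(P_t1_A(x)\big)+\Phi^{-1}\big(P_t1_B(y)\big)\Big).
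$$
\end{theorem}
\begin{proof}
Put $k_1:=T'(r/2)$ and $k_0:=2T(r/2)-k_1r$. Since $T$ is convex,
\begin{equation}\label{tangent}
2T(l/2)\geq k_0+k_1l\qquad\text{for }l\in[0,D],
\end{equation}
and in particular $k_0\leq0$. Given $\delta\in(0,r/4]$ and $\tau>0$, let $r_t$ and $\sigma_t>0$ solve
$$
\partial_tr_t=k_0+k_1r_t,\quad r_0=r-2\delta,\qquad\partial_t\sigma_t^2=2+2k_1\sigma_t^2,\quad\sigma_0=\tau.
$$
We fix $t_0>0$, independent of $\delta$ and $\tau$, such that $r_t>0$ on $[0,t_0]$. With $\alpha:=1/\sigma_t$, we have $\partial_t\alpha=-\alpha^3-k_1\alpha$. Hence, for fixed $l$,
\begin{equation}\label{barrier}
\partial_t\big(\alpha(l-r_t)\big)=-\alpha^3(l-r_t)-\alpha(k_0+k_1l).
\end{equation}

Let $u_0:=\Phi\big((\delta-d(\cdot,A))/\tau\big)$ and $U:=\Phi^{-1}(P_tu_0)$. We define $W$ in the same way with $B$ in place of $A$. The function $U$ is bounded and continuous. For $t>0$, it is smooth, satisfies the Neumann condition, and solves
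$$
\partial_tU=LU-U|\nabla U|^2.
$$
The same holds for $W$. We claim that
$$
Z(x,y,t):=U(x,t)+W(y,t)-\alpha\big(d(x,y)-r_t\big)\leq0\qquad\text{for }t\in[0,t_0].
$$
At $t=0$, this follows from the triangle inequality. Choose a smooth function $\beta\geq0$ with $\partial_\nu\beta=1$ on $\partial M$, and let
$$
Z_\epsilon:=Z-\epsilon\big(\beta(x)+\beta(y)+1+C_1t\big),
$$
where $\epsilon\in(0,1)$ and $C_1>0$ is chosen below. Suppose that the maximum of $Z_\epsilon$ over $M\times M$ reaches $0$ for the first time at some $t\in(0,t_0]$, at the point $(x,y)$. Then $\partial_tZ_\epsilon\geq0$ at this point.

Both $x$ and $y$ are interior points. Indeed, otherwise we apply the map $\Pi_s$ of Lemma \ref{boundary} to both of them. This changes $U$ and $W$ by $O(s^2)$, increases the distance by at most $O(s^2)$, and decreases $\beta(x)+\beta(y)$ by at least $s+O(s^2)$. So $Z_\epsilon$ would become positive.

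Put $\tilde U:=U-\epsilon\beta$, $\tilde W:=W-\epsilon\beta$ and $l:=d(x,y)$. At the maximum, we have $|\nabla\tilde U(x)|\leq\alpha$, $|\nabla\tilde W(y)|\leq\alpha$ and $\tilde U(x)+\tilde W(y)\geq\alpha(l-r_t)$. Therefore,
\begin{equation}\label{evolution}
\partial_tU+\partial_tW\leq L\tilde U+L\tilde W-\tilde U|\nabla\tilde U|^2-\tilde W|\nabla\tilde W|^2+C_2\epsilon,
\end{equation}
where $C_2$ is independent of $\epsilon$ and $C_1$.

If $x\neq y$, then Lemma \ref{twopoint} below and \eqref{tangent} bound the right-hand side of \eqref{evolution} by
$$
-\alpha(k_0+k_1l)-\alpha^3(l-r_t)+C_2\epsilon.
$$
If $x=y$, then $\tilde U+\tilde W$ has a maximum at $x$. Hence $\nabla\tilde U=-\nabla\tilde W$ and $L\tilde U+L\tilde W\leq0$, and the right-hand side of \eqref{evolution} is at most $\alpha^3r_t+C_2\epsilon$. Since $k_0\leq0$, the previous bound holds in this case too. In both cases, \eqref{barrier} gives $\partial_tZ_\epsilon\leq(C_2-C_1)\epsilon$, which is a contradiction for $C_1>C_2$. Letting $\epsilon\to0$ proves the claim.

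Finally, $u_0\geq\Phi(\delta/\tau)1_A$, and similarly for $B$. The theorem follows by letting first $\tau\to0$ and then $\delta\to0$.
\end{proof}

It remains to supply the two-point inequality, which is a standard consequence of the second variation formula.

\begin{lemma}\label{twopoint}
Let $U,W$ be smooth and $\alpha>0$. Suppose that $U(x)+W(y)-\alpha d(x,y)$ has a maximum at a pair of distinct interior points $(x,y)$, and let $l:=d(x,y)$. Then $|\nabla U(x)|=|\nabla W(y)|=\alpha$ and
$$
LU(x)+LW(y)\leq-2\alpha T(l/2).
$$
\end{lemma}
\begin{proof}
Let $\gamma$ be an interior minimizing geodesic from $x$ to $y$, and let $e_1,\dots,e_n=\gamma'$ be a parallel orthonormal frame along it. The first variation formula gives $\nabla U(x)=-\alpha\gamma'(0)$ and $\nabla W(y)=\alpha\gamma'(l)$.

Let $\varphi(0)=\varphi(l)=1$. For $i<n$, we bound the distance by the length of the curve $s\mapsto\exp_{\gamma(s)}(\tau\varphi(s)e_i(s))$ and differentiate twice at $\tau=0$. This gives
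$$
\nabla^2U(e_i,e_i)+\nabla^2W(e_i,e_i)\leq\alpha\int_0^l\big(\varphi'^2-\varphi^2\sec(e_i,\gamma')\big)ds.
$$
For $i=n$, the left-hand side is non-positive, because $d(\gamma(\tau),\gamma(l+\tau))\leq l$ along the extended geodesic. Summing over $i$ and adding the drift terms, we obtain $LU(x)+LW(y)\leq\alpha\mathcal I(\varphi)$.

If $N=\infty$, we take $\varphi\equiv1$ in Lemma \ref{index}. Otherwise, we take
$$
\varphi(s):=\bigg(\frac{J(s-l/2)}{J(l/2)}\bigg)^{\frac1{N-1}}.
$$
Then $(N-1)\varphi''=-K\varphi$, so that $\mathcal I(\varphi)\leq(N-1)[\varphi\varphi']_0^l=-2T(l/2)$.
\end{proof}

\subsection{Volume comparison}
We now combine the distance comparison with stationarity. Let $D'>D$, and let $\psi$ be a smooth function on $[0,D')$ with $\psi'>0$. For an admissible pair, we define
$$
\Theta(A,B):=\ell(m(A))+\ell(m(B))+\psi(d(A,B)).
$$

\begin{theorem}[Maximum principle for pairs of sets]\label{maxprinciple}
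Suppose that $(A,B)$ maximizes $\Theta$ among all admissible pairs. Let $a:=m(A)$, $b:=m(B)$ and $r:=d(A,B)$. Then
$$
4\psi''(r)+2T(r/2)\psi'(r)\leq2(1-a-b)\psi'(r)^2.
$$
\end{theorem}
\begin{proof}
We abbreviate $\psi'=\psi'(r)$, $\psi''=\psi''(r)$ and $T=T(r/2)$. For small $t>0$, consider the closed sets
$$
A_\xi:=\{P_t1_A\geq\Phi(\xi)\},\qquad B_\eta:=\{P_t1_B\geq\Phi(\eta)\}.
$$
By the layer cake formula and \eqref{stationary}, the Gaussian average of $m(A_\xi)$ is $a$ and that of $m(B_\eta)$ is $b$. From now on, we restrict $\xi$ and $\eta$ to the interval $I:=[-\log(1/t),\log(1/t)]$, and all error terms are uniform on $I$. The complement of $I$ has Gaussian measure $o(t)$, so
\begin{equation}\label{mean}
\int_Im(A_\xi)\,d\Phi(\xi)=a+o(t),\qquad\int_Im(B_\eta)\,d\Phi(\eta)=b+o(t).
\end{equation}

By Theorem \ref{distance}, every point of $A_\xi$ is at distance at least $r_t+\sigma_t(\xi+\eta)$ from every point of $B_\eta$. This number lies in $(0,D')$ for small $t$. In particular, the two sets are disjoint, so \eqref{mean} shows that none of them has measure $1$. With the convention $\ell(0)=-\infty$, the maximality of $(A,B)$ yields
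$$
\ell(m(A_\xi))+\ell(m(B_\eta))+\psi\big(r_t+\sigma_t(\xi+\eta)\big)\leq\ell(a)+\ell(b)+\psi(r).
$$
We define
$$
e(\xi):=\ell(m(A_\xi))-\ell(a)+\psi'\sigma_t\xi,\qquad f(\eta):=\ell(m(B_\eta))-\ell(b)+\psi'\sigma_t\eta.
$$
Expanding $\psi$ around $r$, we find
\begin{equation}\label{upper}
e(\xi)+f(\eta)\leq-2T\psi't-\psi''t(\xi+\eta)^2+o(t).
\end{equation}
The right-hand side is $O(t\log^2(1/t))$.

Next, we bound $e$ from below on average. Let $e^*$ be any measurable function on $I$ with $e\leq e^*$ and $|e^*|\leq t^{2/3}$. By \eqref{mean} and Taylor's formula,
\begin{align*}
a&\leq\int_IS\big(\ell(a)-\psi'\sigma_t\xi+e^*(\xi)\big)d\Phi(\xi)+o(t)\\
&=a+a(1-a)\bigg(\int_Ie^*\,d\Phi+(1-2a)\psi'^2t\bigg)+o(t).
\end{align*}
Here we used that $(e^*)^2$, $\sigma_t\xi e^*$ and $(\sigma_t\xi)^3$ are all $o(t)$. Hence
\begin{equation}\label{lower}
\int_Ie^*\,d\Phi\geq-(1-2a)\psi'^2t+o(t),
\end{equation}
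and the same holds for $f$ with $b$ in place of $a$.

The constant $e^*=-t^{3/4}$ violates \eqref{lower} for small $t$. So $\sup e>-t^{3/4}$, and likewise $\sup f>-t^{3/4}$. Inserting this into \eqref{upper}, we get $e,f\leq2t^{3/4}$. We may therefore use \eqref{lower} with
$$
e^*:=\max\{e,-t^{2/3}\},\qquad f^*:=\max\{f,-t^{2/3}\}.
$$
These functions still satisfy \eqref{upper}: if one of them is truncated, their sum is at most $-t^{2/3}+2t^{3/4}$, which lies below the right-hand side. We now set $\eta=\xi$ in \eqref{upper} and integrate over $I$. This gives
$$
-2(1-a-b)\psi'^2t\leq-2T\psi't-4\psi''t+o(t),
$$
and the theorem follows by dividing by $t$ and letting $t\to0$.
\end{proof}

\subsection{Sharp estimate}
The function $\psi$ is now taken from the one-dimensional model.

\begin{proof}[Proof of Theorem \ref{main1}]
The functions in \eqref{model} depend continuously on $K$ and $D$. By Lemma \ref{index}, after decreasing $K$ slightly, we may assume that $J>0$ on $[0,D'/2]$ for some $D'>D$. It suffices to prove \eqref{twoset} for admissible pairs, with $V$ defined by $D'$ in place of $D$, and then to let $D'\searrow D$.

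Put $\psi:=-2\ell(V)$ on $[0,D')$. Then $\psi(0)=0$, and we have to show that $\Theta\leq0$. We have $\psi'=-2V'/(V(1-V))>0$ and $V''=-\frac12T(r/2)V'$. Differentiating once more gives
\begin{equation}\label{ode}
4\psi''+2T(r/2)\psi'=2(1-2V)\psi'^2.
\end{equation}

Suppose that $\theta:=\sup\Theta>0$. We first show that the supremum is attained. Disjointness gives $\ell(m(A))+\ell(m(B))\leq0$. Thus $\theta$ is finite, and the distances along a maximizing sequence are bounded below by some $r_*>0$. Each set then misses a ball of radius $r_*$, so the measures stay away from $1$. Consequently, they also stay away from $0$. We pass to a subsequence which converges in the Hausdorff distance. Under this convergence, $d(A,B)$ is continuous and $m$ is upper semicontinuous. The limit $(A,B)$ is therefore an admissible maximizer.

In the notation of Theorem \ref{maxprinciple}, let $\mu:=-\ell(a)-\ell(b)=\psi(r)-\theta$, so that $0\leq\mu<\psi(r)$. Since $S'$ is even and decreasing on $[0,\infty)$, we obtain
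\begin{align*}
1-a-b&=S(\ell(a)+\mu)-S(\ell(a))\leq S(\mu/2)-S(-\mu/2)\\
&<S(\psi(r)/2)-S(-\psi(r)/2)=1-2V(r).
\end{align*}
Together with \eqref{ode}, this contradicts Theorem \ref{maxprinciple}. This proves \eqref{twoset}.

From now on, $V$ and $\psi$ are defined with the true diameter, so that $\psi'(0)=2h$. Let $A$ be a Borel set with $0<m(A)<1$. If $m(\bar A)>m(A)$, then $m^+(A)=\infty$. Otherwise, \eqref{twoset} applied to $\bar A$ and $M\setminus A^r$ gives, for small $r$,
$$
\ell(m(A^r))-\ell(m(A))\geq\psi(r).
$$
Dividing by $r$ and letting $r\to0$, we obtain the first inequality in \eqref{iso}. If $u$ is smooth and $F(s):=m(\{u\leq s\})$, the coarea formula now gives
$$
\int_M|\nabla u|\,dm\geq2h\int_{\mathbb R}F(1-F)\,ds=h\int_M\int_M|u(x)-u(y)|\,dm\,dm.
$$
The last double integral is at least $\int_M|u-\bar u|\,dm$, where $\bar u$ is the mean of $u$. Hence $\lambda_1\geq h$.

To see that the estimates are sharp, let $J>0$ on $M=[-D/2,D/2]$ and take $Lu=u''-Tu'$. Since $T'-T^2/(N-1)=K$, this operator satisfies $\BE(K,N)$, and $dm=\frac h2J\,ds$. Equality holds in \eqref{twoset} for $A=[-D/2,-r/2]$ and $B=[r/2,D/2]$. It holds in \eqref{iso} for $A=[-D/2,0]$, and smooth approximations of $1_A$ give $\lambda_1=h$. The case $D=\pi\sqrt{(N-1)/K}$ follows by continuity.
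\end{proof}

The isoperimetric inequality also gives bounds for the other exponents, by the classical argument of Cheeger.

\begin{corollary}\label{cheeger}
Under the hypotheses of Theorem \ref{main1}, $\lambda_p\geq(h/p)^p$ for all $p\geq1$, and $\lambda_2\geq h^2$.
\end{corollary}
\begin{proof}
Let $c$ be a median of $u$. Then $0$ is a median of $|u-c|^{p-1}(u-c)$, so
$$
h\int_M|u-c|^p\,dm\leq p\int_M|u-c|^{p-1}|\nabla u|\,dm.
$$
The first claim follows from H\"older's inequality.

For the second claim, we may assume by density that $u$ is smooth, has mean zero, and that its level sets are null sets. Then $F(u)$ is uniformly distributed on $[0,1]$. Let $q$ be the inverse of $F$, and put $G(v):=\int_v^1q$ and $\omega(v):=G(v)/(v(1-v))\geq0$. The coarea formula, \eqref{iso} and an integration by parts give
$$
\int_M\omega(F(u))|\nabla u|\,dm\geq2h\int_{\mathbb R}G(F(s))\,ds=2h\int_Mu^2\,dm.
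$$
Since $G(0)=G(1)=0$, Hardy's inequality gives
$$
\int_M\omega(F(u))^2dm=\int_0^1\frac{G^2}{v^2(1-v)^2}\,dv\leq4\int_0^1G'^2\,dv=4\int_Mu^2\,dm.
$$
We conclude with the Cauchy--Schwarz inequality.
\end{proof}

\section{Large Exponents}\label{large}

\subsection{A lower bound for the principal eigenvalue}
For $K=0$, Corollary \ref{cheeger} proves Theorem \ref{main2}(i) in the range $p\leq2$. For larger $p$, it loses a factor of order $p$ in the diameter. We remove this loss by means of two known estimates, which hold for an arbitrary vector field $X$ (see \cite{W1} and \cite[Section 3.3]{W2}). If $L$ satisfies $\BE(0,\infty)$ and the boundary is convex or empty, then
\begin{equation}\label{wang}
|\nabla P_tu|\leq P_t|\nabla u|,\qquad\big(P_tf(x)\big)^p\leq P_t(f^p)(y)\exp\bigg(\frac{p\,d(x,y)^2}{4(p-1)t}\bigg)
\end{equation}
for all smooth $u$, all bounded measurable $f\geq0$, and all $p>1$.

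\begin{proof}[Proof of Theorem \ref{main2}(i)]
Let $p\geq2$, let $u$ be smooth, and put $t:=D^2/(2(p-1))$. We apply \eqref{wang} with $f=|\nabla u|$ and integrate in $y$ using \eqref{stationary}. This gives $|\nabla P_tu|\leq\sqrt e\,\|\nabla u\|_{L^p(m)}$ everywhere. Hence there is a constant $c$ with
$$
\sup_M|P_tu-c|\leq\tfrac12\sqrt e\,D\,\|\nabla u\|_{L^p(m)}.
$$
Let $(Z_s)$ be the reflected diffusion generated by $L$ and started from $m$, so that every $Z_s$ has law $m$. For $s\in[0,t]$, the process $Y_s:=P_{t-s}u(Z_s)-P_tu(Z_0)$ is a martingale with $d\langle Y\rangle_s=2|\nabla P_{t-s}u|^2(Z_s)\,ds$. It\^o's formula for $|Y_s|^p$, H\"older's inequality and \eqref{wang} yield
$$
\|Y_t\|_p^2\leq2(p-1)\int_0^t\|\nabla P_{t-s}u\|_{L^p(m)}^2\,ds\leq D^2\|\nabla u\|_{L^p(m)}^2.
$$
Since $u(Z_t)-c=Y_t+P_tu(Z_0)-c$, we obtain
$$
\|u-c\|_{L^p(m)}\leq\big(1+\tfrac12\sqrt e\big)D\,\|\nabla u\|_{L^p(m)}\leq2D\,\|\nabla u\|_{L^p(m)}.\qedhere
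$$
\end{proof}

\subsection{A counterexample}
For large $p$, the quotient \eqref{rayleigh} compares the density at the two ends of a diameter with its geometric mean along this diameter. A log-concave density is smaller at the ends, in the sense of the geometric mean. We construct a stationary density with the opposite behaviour. A thin boundary layer creates a depression in the density, and a strong wind carries it across the disc. The wind is constant, so it costs no curvature.

Let $M$ be the closed unit disc with points $z=(x,y)$, so that $D=2$. We write $\nabla^\perp:=(-\partial_y,\partial_x)$ and
$$
E:=\exp\big(16(|z|^2-1)\big),\qquad\Psi:=\tfrac14E-y^2,\qquad\chi:=2y(1-E).
$$

\begin{lemma}\label{example}
There is a constant $\Lambda\geq1$ such that, for every $a\geq1$, the function
$$
\rho:=\exp(-\Lambda ax-a\Psi)
$$
is, up to normalization, the stationary density of an operator $L=\Delta+X\cdot\nabla$ on $M$ which satisfies $\BE(K,N)$ for some $K>0$ and $N<\infty$.
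\end{lemma}
\begin{proof}
We define
$$
X:=\nabla\log\rho+\frac{1}{\Lambda\rho}\nabla^\perp(\chi\rho).
$$
Then $\rho X-\nabla\rho=\Lambda^{-1}\nabla^\perp(\chi\rho)$ is divergence free. It is tangent to $\partial M$, because $\chi$ vanishes there. So \eqref{flux} holds. Since $\nabla^\perp x=e_2$, expanding the definition gives
$$
X=-\Lambda ae_1-aH+\frac1\Lambda\big(\nabla^\perp\chi-a\chi\nabla^\perp\Psi\big),
$$
where
$$
H:=\nabla\Psi+\chi e_2=\tfrac14\nabla E-2yEe_2.
$$
Let $w=(w_1,w_2)$ be a unit vector and $q:=\langle z,w\rangle$. Using $\nabla E=32Ez$ and $\nabla^2E(w,w)=E(1024q^2+32)$, we compute
\begin{align*}
\langle\nabla_wH,w\rangle&=E\big(256q^2+8-2w_2^2-64yw_2q\big)\\
&\geq E\big(256q^2-64|q|+6\big)\geq2E\geq2e^{-16}.
\end{align*}
As $a\geq1$, the derivative of the last term of $X$ has norm at most $C_0a/\Lambda$, with an absolute constant $C_0\geq1$. For $\Lambda:=C_0e^{16}$, we thus obtain $-\langle\nabla_wX,w\rangle\geq e^{-16}a$. Since $X$ is bounded, \eqref{tensor} holds with $K=e^{-16}a/2$ and all sufficiently large $N$.
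\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}(ii)]
Let $L$ be as in Lemma \ref{example}, let $p\geq24\Lambda^2a$, and put $\delta:=a/p\leq1/24$. We test \eqref{rayleigh} with
$$
u(x,y):=G(y)\Big(1-\frac{x^2}{4}\Big),\qquad G(y):=\int_0^ye^{\delta\Psi(0,s)}\,ds.
$$
The normalization of $\rho$ cancels in the quotient, so we ignore it.

We begin with the numerator. Since $-1\leq\Psi\leq\frac14$, we have $G^2\leq e^{5\delta/2}G'^2\leq\frac54G'^2$. For $|x|\leq1$, it follows that
$$
|\nabla u|^2=G'^2\Big(1-\frac{x^2}4\Big)^2+G^2\frac{x^2}4\leq G'^2\Big(1-\frac{7x^2}{16}+\frac{5x^2}{16}\Big)\leq G'^2e^{-x^2/8}.
$$
Moreover, $G'(y)^p=e^{a\Psi(0,y)}$ and $\Psi(x,y)\geq\Psi(0,y)$. Therefore,
\begin{equation}\label{numerator}
\int_M|\nabla u|^p\rho\leq2\int_{\mathbb R}e^{-px^2/16-\Lambda ax}\,dx=8\sqrt{\frac\pi p}\,e^{4\Lambda^2a^2/p}\leq8\sqrt{\frac\pi p}\,e^{a/6}.
\end{equation}

We turn to the denominator. The function $u$ is odd in $y$ and $\rho$ is even in $y$. By convexity, the minimum over $c$ is attained at $c=0$. The rectangle
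$$
Q:=[-p^{-1/2},0]\times[1-2/p,1-1/p]
$$
lies in $M$ and has area $p^{-3/2}$. On $Q$, we have $x\leq0$ and $\Psi\leq-\frac34+\frac4p$, so that $\rho\geq e^{3a/4-1}$. Since $\Psi(0,s)\geq-s^2$, Jensen's inequality gives $G(1)\geq e^{-\delta/3}$. As $G'\leq e^{\delta/4}$, we obtain on $Q$
$$
u\geq e^{-\delta/3}\Big(1-\frac3p\Big)\Big(1-\frac1{4p}\Big)\geq e^{-\delta/3}\Big(1-\frac4p\Big).
$$
We have $(1-4/p)^p\geq e^{-5}$ for $p\geq24$, and hence
\begin{equation}\label{denominator}
\int_M|u|^p\rho\geq e^{-6}p^{-3/2}e^{3a/4-a/3}=e^{-6}p^{-3/2}e^{5a/12}.
\end{equation}
Dividing \eqref{numerator} by \eqref{denominator} gives
$$
\lambda_p\leq8\sqrt\pi\,e^6\,p\,e^{-a/4}.
$$
Finally, $\pi_p\geq2=D$, so that $(p-1)\pi_p^p/D^p\geq p/2$. The theorem follows with $C:=\max\{24\Lambda^2,16\sqrt\pi\,e^6\}$.
\end{proof}

\begin{remark}
In this example, $-\partial_y^2\log\rho<-a$ at the origin. The curvature of $L^s$ is thus unbounded below as $a\to\infty$, although $L$ has positive curvature and the diameter is fixed. In particular, Theorem \ref{main1} cannot be obtained by applying the symmetric theory to $L^s$. Nor can it be obtained by localization to log-concave needles, because such a decomposition would also give \eqref{valtorta}.
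\end{remark}

\end{document}
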